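\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{\Large\sc On the Limits of Graph-based and Distance-based\\ Two-sample Tests in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graph-based two-sample tests often lose power in high dimensions, and the usual remedy is to replace the Euclidean distance by another dissimilarity. We study how far this remedy can go. Suppose that two $d$-dimensional distributions differ only through an interaction among $k$ unknown variables. For fixed $k$, an unrestricted test detects this from $O(\log d)$ observations. We prove that, \emph{for every dissimilarity}, all tests based on the ranks or the finite-precision values of the pairwise dissimilarities need $d^{k/(k+1)}$ observations, up to logarithmic factors, and we construct a metric that attains this bound. Tests based on a graph of bounded average degree need order $d/\log d$ observations, even if the graph is learned from the unlabelled pooled sample. The failure is not confined to sparse signals. With fewer than $cd/\log d$ observations, every fixed dissimilarity misses some alternatives that involve about half of the variables and are detectable from $O(\log^2 d)$ observations. We also show that for sparse Gaussian shifts no dissimilarity improves on the Euclidean distance by more than a logarithmic factor.
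\end{abstract}

\section{Introduction}

Suppose that $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_n$ are independent samples from continuous distributions $F$ and $G$ on $\R^d$, and that we wish to test ${\cal H}_0:F=G$ against ${\cal H}_A:F\ne G$. Put $N=m+n$. In the high dimension, low sample size (HDLSS) setting, many nonparametric tests see the data only through a matrix of pairwise dissimilarities. The energy test and the maximum mean discrepancy (MMD) test average the entries of this matrix (Baringhaus and Franz, 2004; Sz\'ekely and Rizzo, 2004; Gretton et al., 2012). Other tests extract a graph from it and count the edges within and between the samples. The NN test uses the nearest-neighbor graph (Schilling, 1986; Henze, 1988), and the MST-run test uses the minimum spanning tree (Friedman and Rafsky, 1979). The SHP-run test uses the shortest Hamiltonian path (Biswas et al., 2014), and the NBP test uses the optimal non-bipartite matching (Rosenbaum, 2005). Chen and Friedman (2017) proposed further statistics on such graphs.

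With the Euclidean distance, these tests miss many high-dimensional alternatives. Sarkar et al.\ (2020) therefore used other coordinate-wise additive distances $\varphi$, together with the index
\[
\rho(x,y)=\frac1{N-2}\sum_{z}|\varphi(x,z)-\varphi(y,z)|,
\]
called MADD, where $z$ runs over the other pooled observations. They proved consistency for fixed $m,n$ when the univariate marginals differ sufficiently. To reach differences in dependence, they suggested distances computed on blocks of variables, and they left open how to find the blocks. Related proposals include Chakraborty and Zhang (2021) and Ghosh et al.\ (2026). One question lies behind this line of work. Is there a dissimilarity, perhaps not yet discovered, with which such tests detect general differences from small samples?

The negative results that we know of concern particular distances and statistics. Ramdas et al.\ (2015) showed that the power of standard kernel and distance tests decreases with the dimension. Zhu and Shao (2021) found that energy and MMD tests based on the $\ell_2$ or $\ell_1$ distance can have trivial power when the bivariate marginals agree. Yan and Zhang (2023) related the moments seen by isotropic kernels to the growth of $N$ and $d$. Bhattacharya (2019, 2020) studied the local power of graph-based tests for fixed $d$, and Chen (2026) studied it for $d$ of order $\log N$. These results leave room for a better dissimilarity or a better statistic.

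In this article, we prove lower bounds that hold for all dissimilarities and all statistics at once. They show that the answer to the question is no. The following example is a good one to keep in mind.

\begin{example}
Let $m=n$, and let $S_1,\ldots,S_s$ be unknown disjoint sets of $k$ variables each, with $sk\le d/2$. Put $\chi_S(x)=\prod_{q\in S}\sgn(x^{(q)})$. The densities of $F$ and $G$ with respect to ${\cal N}_d(0,I_d)$ are
\[
\prod_{j=1}^s\Big(1+\tfrac14\chi_{S_j}\Big)\quad\text{and}\quad\prod_{j=1}^s\Big(1-\tfrac14\chi_{S_j}\Big).
\]
Under both distributions, any $k-1$ variables are independent and standard normal. In each block, the product of the signs is positive with probability $5/8$ under $F$ and $3/8$ under $G$.
\end{example}

\begin{table}[h]
\centering\small
\caption{Sample size needed in Example 1 for fixed $k$. Powers of $\log d$ are ignored, except in the last row.}
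\begin{tabular}{|l|c|c|}\hline
Information used by the test & Blocks & Sample size\\ \hline
Optimal matching or path, any fixed dissimilarity & $s=1$ & at least $d^k$\\
Any graph with $O(N)$ edges built without labels & $s=1$ & $d$\\
Whole matrix, any fixed dissimilarity & $s=1$ & $d^{k/(k+1)}$\\
Whole matrix, any fixed dissimilarity ($k\ge3$) & $s\asymp d$ & between $d^{\frac{k-2}{k+1}}$ and $d^{\frac{k-1}{k+1}}$\\
All the data & any $s$ & $O(\log d)$\\ \hline
\end{tabular}
\end{table}

Table 1 summarizes our results for this example. The lower bounds themselves apply to arbitrary bounded interactions and arbitrary marginals.

Our proofs are related to lower bounds for inference with few bits per observation (Shamir, 2014; Braverman et al., 2016; Steinhardt et al., 2016), and especially to the work of Dagan and Shamir (2018) on hidden correlations. In those models, each observation is held by one party. Here every entry of the matrix depends on two observations, and every observation enters $N-1$ entries. Moreover, the matrix can carry more bits than are needed to write down the signs of $O(\log d)$ complete observations, so a count of all bits cannot give the right answer. We instead bound the information in the matrix by the information in its rows. Rejection sampling then lets us insert the blocks one at a time.

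Section 2 contains the basic information inequalities and the results for sparse graphs. Section 3 deals with tests that use the whole matrix. In Section 4, we construct tests that show how close the bounds are to being optimal. Section 5 lists what remains open. The proofs are collected in the Appendix.

\section{High-dimensional behavior of tests based on sparse graphs}

Let $U$ be any distribution on $\R$. We call a measurable function $f:\R^k\to[-1,1]$ an \emph{interaction of order $k$} if its integral with respect to $U$ in any one argument is zero, for all values of the other arguments. For $S=\{q_1<\cdots<q_k\}$, write $f_S(x)=f(x^{(q_1)},\ldots,x^{(q_k)})$. A \emph{placement} is a sequence $\pi=(S_1,\ldots,S_s)$ of disjoint $k$-subsets of $\{1,\ldots,d\}$, and we always assume $sk\le d/2$. Given two interactions $f$ and $g$ of order $k$, we consider the alternative
\begin{equation}\label{alt}
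F(dx)=\prod_{j=1}^s\{1+f_{S_j}(x)\}\,U^d(dx),\qquad G(dx)=\prod_{j=1}^s\{1+g_{S_j}(x)\}\,U^d(dx).
\end{equation}
For a given test, let $\beta(\pi)$ be its power against \eqref{alt}, and let $\beta_0$ be its rejection probability when $F=G=U^d$. We shall bound
\[
\Delta=\ave_\pi|\beta(\pi)-\beta_0|,
\]
where the average is over all placements. If a test has level $\alpha$ and $\Delta\to0$, then its power is at most $\alpha+o(1)$ for all but a vanishing fraction of the placements. If the test is also invariant under permutations of the variables, this holds for every placement.

Let $Z_1,\ldots,Z_N$ be the pooled observations in uniformly random order, and let $\xi_i=1$ if $Z_i$ comes from the first sample and $\xi_i=0$ otherwise. A \emph{summary} is a measurable function $\Gamma(Z_1,\ldots,Z_N)$ with finitely many values. It does not use the labels. A test is \emph{based on $\Gamma$} if it is a possibly randomized function of $(\Gamma,\xi)$. We say that $\Gamma$ has \emph{width} at most $b$ if it takes at most $e^b$ values whenever one observation varies and all the others are held fixed. Summaries and dissimilarities may depend on $d,m,n,U,f,g$ and on randomization independent of the data, but not on $\pi$.

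Our first lemma says that a short description of one observation is almost useless for most of the possible blocks. It is a version of the level-$k$ inequality of Boolean analysis (see O'Donnell, 2014, Chapter 9). Below, $\ave_S$ denotes the average over all $k$-subsets of the variables, and logarithms are natural unless a base is shown.

\begin{lemma}\label{level}
Let $W\sim U^d$, let $f$ be an interaction of order $k\le d$, and let $V$ be a function of $W$ with at most $e^b$ values. Then
\[
\ave_S\ \E\big[\{\E(f_S(W)\mid V)\}^2\big]\le\Big\{\frac{22(b+2k)}d\Big\}^k .
\]
\end{lemma}

The next lemma passes from one observation to a sample. It needs no independence among the parts of the summary. Here $I$ denotes mutual information.

\begin{lemma}\label{info}
Let $W_1,\ldots,W_M$ be i.i.d.\ from $U^d$, let $\Gamma$ be a summary of them, and let $f^1,\ldots,f^M$ be interactions of order $k\le d$. For a $k$-set $S$, let $\sigma^S=(\sigma_1,\ldots,\sigma_M)$ consist of signs that, given the $W$'s, are independent with means $f^i_S(W_i)$.\\
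$(a)$ If $\Gamma$ takes at most $e^B$ values, then $\ave_S I(\sigma^S;\Gamma)\le B/(d-k+1)$.\\
$(b)$ If $\Gamma$ has width at most $b$, then $\ave_S I(\sigma^S;\Gamma)\le M\{22(b+2k)/d\}^k$.
\end{lemma}

To apply this lemma, we choose $F$ and $G$ so that their mixture with weights $m/N$ and $n/N$ is exactly $U^d$. Example 1 with $s=1$ is of this form.

\begin{theorem}\label{sparse}
Let $s=1$, $f=nh/(2N)$ and $g=-mh/(2N)$, where $h$ is any interaction of order $k$. Consider any test based on a summary $\Gamma$.\\
$(a)$ If $\Gamma$ takes at most $e^B$ values, then $\Delta\le3(B/d)^{1/2}$. In particular, if $\Gamma$ is a directed or undirected graph with at most $\kappa$ edges, constructed in any manner from the pooled sample, then
\[
\Delta\le5\Big(\frac{\kappa\log N}d\Big)^{1/2}.
\]
$(b)$ If $\Gamma$ has width at most $b$, then $\Delta\le3\sqrt N\,\{22(b+2k)/d\}^{k/2}$. For the NBP and SHP-run tests based on any fixed dissimilarity, this holds with $b=2\log N$.
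\end{theorem}

Part $(a)$ covers the NN test with a bounded number of neighbors, the MST-run, SHP-run and NBP tests, and all other statistics on the same graphs. All of them have $\Delta\to0$ when $N\log N=o(d)$. The dissimilarity may be MADD, or it may be learned from the pooled sample. In particular, no algorithm that chooses blocks of variables without looking at the labels can rescue these tests against this alternative.

Part $(b)$ shows that, for fixed $k\ge2$, the NBP and SHP-run tests with a fixed dissimilarity fail far outside the HDLSS setting. They have $\Delta\to0$ as long as $N=o\{(d/\log d)^k\}$.

\section{High-dimensional behavior of tests based on the whole dissimilarity matrix}

One may hope to do better by keeping all pairwise dissimilarities, or by considering alternatives whose signal grows with $d$. We now allow both.

A \emph{dissimilarity} is any symmetric measurable function $\varphi:\R^d\times\R^d\to\R$. It need not be a metric, a positive definite kernel, or even continuous. Since one real number can encode two observations in its digits, some condition on how its values are used is unavoidable. We say that a test is an \emph{$L$-digit test} if it is based on the summary consisting of
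\begin{itemize}
\item the exact ordering, with ties, of the numbers $\varphi(Z_i,Z_j)$, $i<j$, and
\item the images of these numbers under a fixed measurable map into a set of at most $2^L$ elements.
\end{itemize}
The case $L=0$ includes all tests based on the ranks of the dissimilarities, such as tests on nearest-neighbor graphs or unions of spanning trees of any density. For general $L$, the class includes every procedure that takes as input the matrix stored with $L$ bits per entry. The following theorem is our main result.

\begin{theorem}\label{main}
Let $f$ and $g$ be any interactions of order $k$, and put $b=N\{L+2\log(2N)\}+k$. For every dissimilarity and every $L$-digit test,
\[
\Delta\le4s\sqrt N\,\Big(\frac{88\,b}d\Big)^{k/2}.
\]
\end{theorem}

If $J$ dissimilarities are used together, the same proof gives this bound with $Jb$ in place of $b$. So aggregating a few distances or kernels does not help either.

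\begin{corollary}\label{cor}
Let $L\le C_0\log d$ for a constant $C_0$, and consider any dissimilarities and $L$-digit tests as $d\to\infty$.\\
$(a)$ If $k$ is fixed and $s^2N^{k+1}(\log d)^k=o(d^k)$, then $\Delta\to0$.\\
$(b)$ There is a constant $c>0$, depending only on $C_0$, with the following property. If $N\le cd/\log d$, $k=\lceil2\log_2d\rceil$ and $s=\lfloor d/(2k)\rfloor$, then $\Delta\le4d^{-1/2}$ for all large $d$.
\end{corollary}

Consider Example 1 with $k=3$ and $s=\lfloor d/6\rfloor$. A fixed proportion of the variables carries signal there. Yet, by part $(a)$, every $L$-digit test is powerless for $N\le d^{1/4}/\log d$. The exponent $1/4$ becomes $(k-2)/(k+1)$ for blocks of size $k$. By part $(b)$, blocks of logarithmic size defeat every fixed dissimilarity until $N$ is within a logarithmic factor of $d$. In part $(b)$ one may even take $f=-g$ to be the product of the signs, with $U$ standard normal. Then $F$ and $G$ are mutually singular on each block.

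\subsection{Tests computed with exact arithmetic}

Theoretical studies of energy, MMD and MADD-based tests treat the dissimilarities as exact real numbers. These versions fail as well. We call a test \emph{$(R,T)$-linear} if it has the following form. In each of $R$ rounds, it observes the signs ($-$, $0$ or $+$) of at most $T$ affine functions of the matrix $(\varphi(Z_i,Z_j))_{i<j}$. These functions, and the final decision, may depend on the labels, on independent randomization, and on the signs seen earlier.

An energy or MMD test calibrated by $T$ random permutations is $(1,T)$-linear. NN and MST-run tests based on MADD are $(2,N^4)$-linear. Their first round finds the signs of the differences $\varphi(Z_i,Z_l)-\varphi(Z_j,Z_l)$, and their second round compares the MADD values.

\begin{theorem}\label{linear}
Let $f$ and $g$ be any interactions of order $k$, and put $b=RN\log(3Td^k)+k$. For every dissimilarity and every $(R,T)$-linear test, $\Delta\le2sN(88\,b/d)^{k/2}$.
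\end{theorem}

Suppose that $R$ is fixed and $T$ is polynomial in $d$. For fixed $k$, we get $\Delta\to0$ when $s^2N^{k+2}(\log d)^k=o(d^k)$. For $k=\lceil3\log_2d\rceil$, we get $\Delta\to0$ when $N\le cd/\log^2d$ with a small constant $c$.

Under the same conditions, exact permutation versions of the energy and MMD tests have average power at most $\alpha+o(1)$. To see this, fix $\epsilon>0$ and note that $d$ random permutations estimate the exact $p$-value to within $\epsilon$ with probability at least $1-2e^{-2d\epsilon^2}$. The linear test that rejects when the estimate is at most $\alpha+\epsilon$ has size at most $\alpha+2\epsilon+o(1)$. Its power is at least that of the exact test, up to $o(1)$.

\subsection{Gaussian alternatives with weak signal}

Theorem~\ref{main} also applies to two familiar normal models.

\begin{corollary}\label{gauss}
Let $k\in\{1,2\}$, $\delta=(400\log d)^{-k/2}$, $L=O(\log d)$ and $F={\cal N}_d(0,I_d)$. For $k=1$, let $G$ be obtained by shifting $s$ unknown variables by $\delta$. For $k=2$, let $G$ be the normal distribution obtained by giving correlation $\delta$ to $s$ unknown disjoint pairs of variables. If $s^2N^{k+1}(\log d)^k=o(d^k)$, then $\Delta\to0$ for every dissimilarity and every $L$-digit test.
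\end{corollary}

For the shift $\mu$ in this corollary, the condition reads
\[
N\|\mu\|^2=o\{d^{1/2}/(\log d)^{3/2}\}.
\]
The statistic of Chen and Qin (2010) is a linear function of the squared Euclidean distances. For $m=n$, it has mean $\|\mu\|^2$ and variance $O(d/N^2+\|\mu\|^2/N)$, so it detects the shift when $N\|\mu\|^2/d^{1/2}\to\infty$. Thus no dissimilarity beats the Euclidean distance here by more than a factor of order $(\log d)^{3/2}$, whatever the sparsity. In contrast, the largest coordinate-wise difference of means detects the shift from $O(\log^2d)$ observations. Similarly, one correlated pair needs $d^{2/3}$ observations, up to logarithms, with any dissimilarity, whereas $O(\log^3d)$ observations suffice for the largest sample correlation.

\section{Tests that attain the bounds}

We now return to Example 1. In the next theorem, size refers to the whole null hypothesis, that is, to all continuous $F=G$. Part $(a)$ is a routine scan and is included for comparison. Let $D_S$ denote the mean of $\chi_S$ in the first sample minus its mean in the second.

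\begin{theorem}\label{upper}
Consider Example 1 with $d\ge3$, and put $r=\lceil64(k+2)\log d\rceil$. Each of the following tests has size at most $1/d$, and the stated power holds for every placement.\\
$(a)$ If $n\ge r$, the test that rejects when $\max_{|S|=k}D_S>1/4$ has power at least $1-1/d$. With the same probability, the maximum is attained at one of the true blocks.\\
$(b)$ If $N\ge200(k+2)d$, there is a test with power at least $1-1/d$ that is based on a spanning tree built without the labels.\\
$(c)$ Let $A$ be an integer with $\max\{3,k+1\}\le A\le d$, and let $n\ge2Ar$. There are a metric, drawn at random independently of the data, and a test based only on the ordering of its pairwise values, with power at least
\[
1-\frac1d-\frac{d^k}{s(A-k)^{k+1}}.
\]
\end{theorem}

For fixed $k$, part $(b)$ shows that Theorem~\ref{sparse}$(a)$ gives the right sample size up to a factor $\log d$. Taking $A=\min\{d,\lfloor n/(2r)\rfloor\}$ in part $(c)$ gives power tending to one whenever
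\[
\frac{N}{(d^k/s)^{1/(k+1)}\log d}\to\infty .
\]
So, for $s=1$, the exponent $k/(k+1)$ in Corollary~\ref{cor}$(a)$ is exact. For the blocks of Corollary~\ref{cor}$(b)$, the choice $A=d$ shows that $O(d\log^2d)$ observations suffice. There the threshold for fixed dissimilarities is therefore $d$, up to logarithms, while the scan in part $(a)$ needs only $O(\log^2d)$ observations.

The tree and the metric in this theorem serve to establish sharpness, and we do not recommend them for data analysis. The practical message lies in part $(a)$: the blocks can be found from very few observations, provided that the labels are used.

\section{Concluding Remarks}

We have shown that no fixed dissimilarity makes graph-based or distance-based tests sensitive to all differences in dependence in the HDLSS setting. The loss occurs when the data are reduced to pairwise dissimilarities, so it cannot be repaired by a new statistic or a denser graph. For sparse graphs, it cannot be repaired by unsupervised learning of the dissimilarity either. Our bounds do not apply to dissimilarities learned from labelled data, and they give a theoretical reason for using such procedures.

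Some questions remain. When $k\ge2$ is fixed and $s$ grows as a power of $d$, our bounds do not match. The lower bound is $(d^k/s^2)^{1/(k+1)}$, and the upper bound is $(d^k/s)^{1/(k+1)}$, up to logarithms. We have not closed this gap, nor the smaller one between Theorems~\ref{main} and \ref{linear}. Also, Theorem~\ref{sparse} concerns a single block. With many blocks, the pooled sample itself contains information about them, and we make no claim about dissimilarities learned from it in an arbitrary way. Finally, the scan in Theorem~\ref{upper}$(a)$ examines $\binom dk$ sets, so it is computationally feasible only for small $k$.

\appendix
\section*{Proofs and mathematical details}

We write TV for the total variation distance. In the lower bounds, we condition on any external randomization used to choose the summary or the dissimilarity, and average over it at the end.

\medskip\noindent{\bf Proof of Lemma~\ref{level}:}
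We first show that, for real numbers $c_S$ and $p\ge2$,
\begin{equation}\label{hyper}
\Big\|\sum_Sc_Sf_S(W)\Big\|_p\le2^kp^{k/2}\|c\|,\qquad\text{where }\|c\|^2=\sum_Sc_S^2 .
\end{equation}
We use a standard symmetrization (see de la Pe\~na and Gin\'e, 1999). Let $W'$ be an independent copy of $W$, and let $W^T$ be $W$ with the coordinates in $T$ replaced by those of $W'$. Put $H_S=\sum_{T\subseteq S}(-1)^{|T|}f_S(W^T)$. Then $|H_S|\le2^k$, and $\E(H_S\mid W)=f_S(W)$ because $f$ is an interaction.

Exchanging the $q$-th coordinates of $W$ and $W'$ changes the sign of $H_S$ if $q\in S$, and leaves $H_S$ unchanged otherwise. Hence $\sum_Sc_SH_S$ has the same law as $\sum_Sc_SH_S\prod_{q\in S}\epsilon_q$, where the $\epsilon_q$ are independent uniform signs. Bonami's inequality states that a polynomial of degree $k$ in such signs has $L^p$ norm at most $(p-1)^{k/2}$ times its $L^2$ norm (O'Donnell, 2014, Theorem 9.21). Applying it given $(W,W')$, and using Jensen's inequality, we get \eqref{hyper}.

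Now fix a value $v$ with $\Pr(V=v)=e^{-\ell}>0$, and take $c_S=\E(f_S(W)\mid V=v)$. By H\"older's inequality and \eqref{hyper},
\[
\|c\|^2=\E\Big(\sum_Sc_Sf_S(W)\Bigm|V=v\Big)\le e^{\ell/p}\,2^kp^{k/2}\|c\| .
\]
With $p=2(\ell+k)/k$, this gives $\|c\|^2\le\{8e(\ell+k)/k\}^k$. Since $\binom dk\ge(d/k)^k$ and $8e<22$, we have $\ave_Sc_S^2\le\{22(\ell+k)/d\}^k$.

Finally, regard $\ell$ as a function of $V$. As $V$ has at most $e^b$ values, $\Pr(\ell>b+t)\le e^{-t}$ for $t\ge0$. So $\|(\ell-b)_+\|_k\le(k!)^{1/k}\le k$, and $\E(\ell+k)^k\le(b+2k)^k$. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{info}:}
Write $\sigma=\sigma^S$. Unconditionally, its entries are independent uniform signs.

$(a)$ Let $C_q=(W_1^{(q)},\ldots,W_M^{(q)})$, and let $C_T=(C_q)_{q\in T}$. Take $q\in S$ and $T=S\setminus\{q\}$. Since the $f^i$ are interactions, $\sigma$ is independent of $C_T$. Also, $\sigma$ and $\Gamma$ are independent given $C_S$. Therefore
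\[
I(\sigma;\Gamma)\le I(\sigma;\Gamma\mid C_T)\le I(C_q;\Gamma\mid C_T).
\]
Let $a_j$ be the average of $I(C_{q_j};\Gamma\mid C_{q_1},\ldots,C_{q_{j-1}})$ over all orderings $q_1,\ldots,q_d$ of the variables. The last display gives $\ave_SI(\sigma^S;\Gamma)\le a_k$. The columns are independent, so $I(C_q;\Gamma\mid C_T)=I(C_q;\Gamma,C_T)$, which increases with $T$. Hence $a_1\le\cdots\le a_d$. By the chain rule, $\sum_ja_j$ is the entropy of $\Gamma$, which is at most $B$. So $a_k\le B/(d-k+1)$.

$(b)$ Let $W_{-i}$ denote all observations except the $i$-th. Given $W_{-i}$, the signs $\sigma_1,\ldots,\sigma_{i-1}$ are independent of $(\sigma_i,\Gamma)$. So
\[
I(\sigma;\Gamma)=\sum_{i=1}^MI(\sigma_i;\Gamma,\sigma_1,\ldots,\sigma_{i-1})\le\sum_{i=1}^MI(\sigma_i;\Gamma,W_{-i}).
\]
The Kullback--Leibler divergence of a sign with mean $u$ from a uniform sign is at most their $\chi^2$ divergence $u^2$. Thus the $i$-th term is at most $\E[\{\E(f^i_S(W_i)\mid\Gamma,W_{-i})\}^2]$. For fixed $W_{-i}$, $\Gamma$ is a function of $W_i$ with at most $e^b$ values, and Lemma~\ref{level} completes the proof. \qed

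\medskip
In the next two proofs, $\tau_S$ denotes the TV distance between the joint law of $(\Gamma,\sigma^S)$ and the product of its marginals. By the inequalities of Pinsker and Jensen,
\begin{equation}\label{pinsker}
\ave_S\tau_S\le\Big\{\tfrac12\ave_SI(\sigma^S;\Gamma)\Big\}^{1/2}.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{sparse}:}
Use the setting of Lemma~\ref{info} with $M=N$ and $f^i=h$, and put $p=m/N$. Given $W$ and $\sigma=\sigma^S$, draw independent labels with $\Pr(\xi_i=1)=p+p(1-p)\sigma_i/2$. Then
\[
\Pr(\xi_i=1\mid W)=p\{1+f_S(W_i)\},\qquad\Pr(\xi_i=0\mid W)=(1-p)\{1+g_S(W_i)\}.
\]
Hence, given the event ${\cal E}=\{\sum_i\xi_i=m\}$, the pair $(W,\xi)$ is distributed as the randomly ordered pooled sample and its labels under the alternative with block $S$. If $\sigma$ is instead drawn independently of $W$, the same construction gives the null distribution.

Let $\psi(\gamma,\xi)\in[0,1]$ be the test function, and put
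\[
\Psi(\gamma,\sigma)=\E\{\psi(\gamma,\xi)1_{\cal E}\mid\sigma\}/\Pr({\cal E}).
\]
Then $\beta(S)$ and $\beta_0$ are the means of $\Psi$ under the joint law and the product law of $(\Gamma,\sigma)$, respectively. We claim that $0\le\Psi\le3$.

Given $\sigma$, the sum $\sum_i\xi_i$ has variance $v\ge Np(1-p)/2$. Its characteristic function has modulus at most $\exp\{-2v\sin^2(\theta/2)\}\le\exp(-2v\theta^2/\pi^2)$ for $|\theta|\le\pi$. Fourier inversion gives $\Pr({\cal E}\mid\sigma)\le\{\pi/(8v)\}^{1/2}$. On the other hand,
\[
\Pr({\cal E})=\binom Nmp^m(1-p)^n\ge\{8Np(1-p)\}^{-1/2}
\]
(Cover and Thomas, 2006, Lemma 17.5.1). So $\Psi\le(2\pi)^{1/2}<3$, and $|\beta(S)-\beta_0|\le3\tau_S$. The general bounds in $(a)$ and $(b)$ now follow from \eqref{pinsker}, Lemma~\ref{info} and $k\le d/2$.

There are at most $N^{2\kappa}$ graphs with at most $\kappa$ edges, which gives the second bound in $(a)$. For the NBP and SHP-run tests, $\Gamma$ minimizes the total weight over a fixed family of graphs with degrees at most two, ties being broken by a fixed ordering of the family. Fix all observations except the $i$-th. Graphs that have the same edges at $i$ are compared through the other edges only. So $\Gamma$ is determined by the set of neighbors of $i$, and there are at most $N^2$ such sets. \qed

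\medskip\noindent{\bf Proof of Theorem~\ref{main}:}
Let $F_j$ and $G_j$ be defined as in \eqref{alt} with only the blocks $S_1,\ldots,S_j$, so that $F_0=G_0=U^d$. Let $P_j$ be the law of the $L$-digit summary of $(X_1,\ldots,X_m,Y_1,\ldots,Y_n)$, in this order, when the samples come from $F_j$ and $G_j$. The test is a randomized function of this summary, so
\begin{equation}\label{hybrid}
|\beta(\pi)-\beta_0|\le\sum_{j=1}^s\mathrm{TV}(P_j,P_{j-1}).
\end{equation}
Fix $S_1,\ldots,S_{j-1}$, and call the remaining $d'\ge d/2$ variables free. For a uniformly chosen placement, $S=S_j$ is then a uniformly chosen $k$-set of free variables.

Draw a pool of $2m$ observations from $F_{j-1}$ and $2n$ observations from $G_{j-1}$, and let $\Gamma$ be the $L$-digit summary of the pool. Give each member $z$ of the pool an independent sign, with mean $f_S(z)$ in the first group and $g_S(z)$ in the second. Let $\sigma^S$ be the vector of these signs. They are unconditionally independent and uniform. Given the signs, the members are independent, and those with positive sign have laws $F_j$ and $G_j$ in the two groups.

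Select the first $m$ members with positive sign in the first group, and the first $n$ in the second. This succeeds with a probability $p_0\ge1/4$. Output the $L$-digit summary of the selected members, or a failure symbol $\dagger$ if there are too few. The output is a function of $(\Gamma,\sigma^S)$, because the ordering and the rounded values for a subsample can be read from those for the pool. Its law is $p_0P_j+(1-p_0)\delta_\dagger$. If $\sigma^S$ is made independent of the pool, the same function has law $p_0P_{j-1}+(1-p_0)\delta_\dagger$. Therefore
\begin{equation}\label{step}
\mathrm{TV}(P_j,P_{j-1})\le4\tau_S .
\end{equation}

Next we bound the width of $\Gamma$. Fix all but one of the $2N$ members, and insert the $2N-1$ dissimilarities involving the remaining member into the ordering one at a time. Each has at most $(2N)^2$ possible positions, including ties, and at most $2^L$ rounded values. So the width is at most $2N\{L+2\log(2N)\}=2(b-k)$.

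Let $V$ collect the non-free coordinates of the pool. The free coordinates are i.i.d.\ from $U$ and independent of $V$. Thus $\sigma^S$ is independent of $V$, and $I(\sigma^S;\Gamma)\le I(\sigma^S;\Gamma\mid V)$. Applying Lemma~\ref{info}$(b)$ in dimension $d'$ for each value of $V$, we get
\[
\ave_SI(\sigma^S;\Gamma)\le2N(44\,b/d')^k\le2N(88\,b/d)^k .
\]
By \eqref{pinsker} and \eqref{step}, each term of \eqref{hybrid} has average at most $4\sqrt N(88\,b/d)^{k/2}$. \qed

\medskip\noindent{\bf Proof of Corollary~\ref{cor}:}
In both parts $2N\le d$ for large $d$, so $b\le(C_0+2)N\log d+k$. Part $(a)$ follows at once. In part $(b)$, a small $c$ ensures $88\,b/d\le1/4$ for large $d$. Then $\Delta\le4d^{3/2}2^{-k}\le4d^{-1/2}$. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{linear}:}
We count sign patterns, as Ben-David et al.\ (2002) did for embeddings into half spaces. Let $\nu(H,p)$ be the largest number of sign patterns of $H$ affine functions on $\R^p$. A new function splits a pattern into at most three, and only if that pattern occurs on its zero hyperplane. So $\nu(H,p)\le\nu(H-1,p)+2\nu(H-1,p-1)$, and induction gives $\nu(H,p)\le(2H+1)^p$.

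Condition on the randomization of the test, including the random order, so that its decision $\psi\in\{0,1\}$ is a function of the matrix of $(X_1,\ldots,X_m,Y_1,\ldots,Y_n)$. We pass from the null to the alternative in $sN$ steps. At step $(j,i)$, the block $S_j$ is inserted into the law of the $i$-th observation. The earlier observations already have $j$ blocks, and the later ones have $j-1$.

Fix $S_1,\ldots,S_{j-1}$, write $S=S_j$, and suppose that the $i$-th observation $Z$ belongs to the first sample. (Otherwise replace $f$ by $g$.) The rejection probability changes at this step by $\eta_S=\E\{f_S(Z)\psi\}$, where $Z\sim F_{j-1}$.

We generate the other $N-1$ observations for all $S$ from one pool, independent of $Z$ and drawn from $F_{j-1}$ and $G_{j-1}$. The later observations are taken directly from the pool. The earlier ones are selected, as in the proof of Theorem~\ref{main}, from twice as many candidates by means of signs $\sigma^S$. The pool has at most $2N$ members, and for each $S$ the selection succeeds with probability at least $1/4$. Let $\psi_S$ be the decision of the test on the resulting sample, with $\psi_S=0$ on failure. Then $|\eta_S|\le4|\E\{f_S(Z)\psi_S\}|$.

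Now condition on the pool, on all the signs, and on the non-free coordinates of $Z$. Every affine function used by the test becomes an affine function of the vector of dissimilarities between $Z$ and the pool. This vector has dimension at most $2N$. Run the test for all $S$ in parallel, and let $V$ be the record of all signs observed. Each round uses at most $Td^k$ affine functions, determined by the earlier record. So $V$ has at most $(3Td^k)^{2RN}=e^{2(b-k)}$ values.

Every $\psi_S$ is a function of $V$, and $f_S(Z)$ has conditional mean zero. Hence, still conditionally,
\[
|\E\{f_S(Z)\psi_S\}|=|\E\{f_S(Z)(\psi_S-\tfrac12)\}|\le\tfrac12\,\E|\E(f_S(Z)\mid V)| .
\]
Lemma~\ref{level}, applied to the free coordinates, and the Cauchy--Schwarz inequality give $\ave_S|\eta_S|\le2(88\,b/d)^{k/2}$. Summing over the $sN$ steps proves the theorem. \qed

\medskip\noindent{\bf Proof of Corollary~\ref{gauss}:}
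We reduce to bounded interactions by truncation; compare Dagan and Shamir (2018). Take $U={\cal N}(0,1)$, and let $1+\lambda$ be the density of one block of $G$ with respect to $U^k$. Let $\E_j$ denote integration of the $j$-th argument against $U$, and put $\Pi=\prod_{j=1}^k(\mathrm{Id}-\E_j)$. Then $\Pi\lambda=\lambda$, and $\Pi$ has norm at most $2^k$ on both $L^1$ and $L^\infty$.

Let $K$ be the cube $[-4\sqrt{\log d},\,4\sqrt{\log d}\,]^k$. For $k=1$, $\log(1+\lambda)=\delta t-\delta^2/2$. For $k=2$,
\[
\log(1+\lambda)=-\frac12\log(1-\delta^2)+\frac{2\delta t_1t_2-\delta^2(t_1^2+t_2^2)}{2(1-\delta^2)} .
\]
In both cases $|\lambda|\le1/4$ on $K$ for large $d$. So $g=\Pi(\lambda1_K)$ is an interaction. By the normal tail bound,
\[
\|\lambda-g\|_1\le2^k\int_{K^c}|\lambda|\,dU^k=O(d^{-7}).
\]
Replacing $\lambda$ by $g$ therefore changes the law of the data by $O(Nsd^{-7})=o(1)$ in total variation. Now apply Corollary~\ref{cor}$(a)$ with $f=0$. \qed

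\medskip\noindent{\bf Proof of Theorem~\ref{upper}:}
Consider the difference of the means of two independent samples of signs, each of size at least $r$. By the inequality of Hoeffding (1963), it deviates from its expectation by $1/4$ or more in a given direction with probability at most
\begin{equation}\label{hoeff}
e^{-r/64}\le d^{-(k+2)} .
\end{equation}
In Example 1, $\E D_S=1/2$ if $S$ is a block, and $\E D_S=0$ for every other $k$-set. Under ${\cal H}_0$, $\E D_S=0$ for all $S$.

$(a)$ This follows from \eqref{hoeff} and a union bound over at most $d^k$ sets and both directions.

$(b)$ There are $N^{N-2}$ trees on $\{1,\ldots,N\}$. Since $r\le65(k+2)\log d$, this number is at least $2^{4rd}$. So a tree can encode the signs of all coordinates of $Z_1,\ldots,Z_{4r}$. If these include at least $r$ observations from each sample, apply the test of part $(a)$ to them. Otherwise accept. By Hoeffding's inequality for sampling without replacement, the latter case has probability at most $2e^{-r/2}$. Together with \eqref{hoeff}, this proves the claim.

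$(c)$ \emph{The metric.} Divide $[0,\infty)$ into $A$ intervals of equal probability under the half-normal law. The \emph{type} of $x$ is the index of the interval that contains $|x^{(1)}|$. In Example 1, the type is uniformly distributed and independent of the signs of the coordinates, under both $F$ and $G$.

For each type $a$, independently choose a uniformly random set $Q_a$ of $A-1$ variables, and list it as $\{q(a,a'):a'\ne a\}$. To a pair $x,y$ with types $a<a'$, attach the symbol
\[
\big(a,\ a',\ \sgn x^{(q(a,a'))},\ \sgn y^{(q(a',a))}\big).
\]
To pairs of distinct points of the same type, attach one further symbol. Assign distinct numbers in $[1,2]$ to the symbols, and let $\varphi(x,y)$ be the number of the pair's symbol, with $\varphi(x,x)=0$. This is a metric.

\emph{The test.} The observations are distinct almost surely. Count the distinct levels in the ordering of their dissimilarities, and accept if there are fewer levels than symbols. Otherwise every symbol occurs, and the ordering reveals the symbol of every pair. Since $A\ge3$, the type of an observation is the only type common to all its pairs with observations of other types. So we recover the type $a$ of each observation and its signs on $Q_a$.

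For every type $a$ with at least $r$ observations in each sample, and every $k$-set $S\subseteq Q_a$, compute $D_S$ from the observations of type $a$. Reject if one of these differences exceeds $1/4$.

\emph{Size.} Under ${\cal H}_0$, given the types, the observations of one type are i.i.d. There are at most $d^{k+1}$ comparisons, so \eqref{hoeff} bounds the size by $1/d$.

\emph{Power.} Since $n/A\ge2r$, the Chernoff bound shows that some type has fewer than $r$ observations in one of the samples with probability at most $2de^{-r/4}$. Under $F$, each coordinate takes each sign with probability at least $3/8$. So some combination of a type, a variable and a sign is absent from the first sample with probability at most $2d^2e^{-3r/4}$. Outside these two events, all symbols occur.

Let $\Lambda$ be the number of pairs $(a,j)$ with $S_j\subseteq Q_a$. Then
\[
\E\Lambda=As\binom{A-1}k\Big/\binom dk\ge\frac{s(A-k)^{k+1}}{d^k}.
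\]
The corresponding indicators are independent for different $a$. For the same $a$ they are non-positively correlated, because the blocks are disjoint. Hence $\mathrm{Var}(\Lambda)\le\E\Lambda$ and $\Pr(\Lambda=0)\le1/\E\Lambda$. If $\Lambda>0$, take the first such pair $(a,j)$. Given the types and the sets $Q_a$, its difference $D_{S_j}$ has mean $1/2$. If type $a$ has at least $r$ observations in each sample, this difference is at most $1/4$ with probability at most $e^{-r/64}$. Finally,
\[
2de^{-r/4}+2d^2e^{-3r/4}+e^{-r/64}\le1/d,
\]
which completes the proof. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Baringhaus, L. and Franz, C. (2004) On a new multivariate two-sample test. \emph{J. Multivariate Anal.}, 88, 190--206.
\item Ben-David, S., Eiron, N. and Simon, H. U. (2002) Limitations of learning via embeddings in Euclidean half spaces. \emph{J. Mach. Learn. Res.}, 3, 441--461.
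\item Bhattacharya, B. B. (2019) A general asymptotic framework for distribution-free graph-based two-sample tests. \emph{J. R. Statist. Soc. B}, 81, 575--602.
\item Bhattacharya, B. B. (2020) Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. \emph{Ann. Statist.}, 48, 2879--2903.
\item Biswas, M., Mukhopadhyay, M. and Ghosh, A. K. (2014) A distribution-free two-sample run test applicable to high-dimensional data. \emph{Biometrika}, 101, 913--926.
\item Braverman, M., Garg, A., Ma, T., Nguyen, H. L. and Woodruff, D. P. (2016) Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{Proc. STOC}. arXiv:1506.07216.
\item Chakraborty, S. and Zhang, X. (2021) A new framework for distance and kernel-based metrics in high dimensions. \emph{Electron. J. Statist.}, 15, 5455--5522.
\item Chen, H. (2026) Dimension changes the scale-signal channel in nearest-neighbor two-sample testing. arXiv:2610.41271.
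\item Chen, H. and Friedman, J. H. (2017) A new graph-based two-sample test for multivariate and object data. \emph{J. Amer. Statist. Assoc.}, 112, 397--409.
\item Chen, S. X. and Qin, Y.-L. (2010) A two-sample test for high-dimensional data with applications to gene-set testing. \emph{Ann. Statist.}, 38, 808--835.
\item Cover, T. M. and Thomas, J. A. (2006) \emph{Elements of Information Theory}, 2nd edn. Wiley.
\item Dagan, Y. and Shamir, O. (2018) Detecting correlations with little memory and communication. \emph{Proc. COLT}. arXiv:1803.01420.
\item de la Pe\~na, V. H. and Gin\'e, E. (1999) \emph{Decoupling: From Dependence to Independence}. Springer.
\item Friedman, J. H. and Rafsky, L. C. (1979) Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests. \emph{Ann. Statist.}, 7, 697--717.
\item Ghosh, A., Sherkar, V., Banerjee, B. and Ghosh, A. K. (2026) High-dimensional two-sample testing: from optimal transport to optimal derangements. arXiv:2610.38519.
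\item Gretton, A., Borgwardt, K. M., Rasch, M. J., Sch\"olkopf, B. and Smola, A. (2012) A kernel two-sample test. \emph{J. Mach. Learn. Res.}, 13, 723--773.
\item Henze, N. (1988) A multivariate two-sample test based on the number of nearest neighbor type coincidences. \emph{Ann. Statist.}, 16, 772--783.
\item Hoeffding, W. (1963) Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 13--30.
\item O'Donnell, R. (2014) \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Ramdas, A., Reddi, S. J., P\'oczos, B., Singh, A. and Wasserman, L. (2015) On the decreasing power of kernel and distance based nonparametric hypothesis tests in high dimensions. \emph{Proc. AAAI}. arXiv:1406.2083.
\item Rosenbaum, P. R. (2005) An exact distribution-free test comparing two multivariate distributions based on adjacency. \emph{J. R. Statist. Soc. B}, 67, 515--530.
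\item Sarkar, S., Biswas, R. and Ghosh, A. K. (2020) On some graph-based two-sample tests for high dimension, low sample size data. \emph{Mach. Learn.}, 109, 279--306. Preprint: On high-dimensional modifications of some graph-based two-sample tests, arXiv:1806.02138.
\item Schilling, M. F. (1986) Multivariate two-sample tests based on nearest neighbors. \emph{J. Amer. Statist. Assoc.}, 81, 799--806.
\item Shamir, O. (2014) Fundamental limits of online and distributed algorithms for statistical learning and estimation. \emph{Proc. NIPS}. arXiv:1311.3494.
\item Steinhardt, J., Valiant, G. and Wager, S. (2016) Memory, communication, and statistical queries. \emph{Proc. COLT}, PMLR 49, 1490--1516.
\item Sz\'ekely, G. J. and Rizzo, M. L. (2004) Testing for equal distributions in high dimension. \emph{InterStat}, 5.
\item Yan, J. and Zhang, X. (2023) Kernel two-sample tests in high dimensions: interplay between moment discrepancy and dimension-and-sample orders. \emph{Biometrika}, 110, 411--430.
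\item Zhu, C. and Shao, X. (2021) Interpoint distance based two sample tests in high dimension. \emph{Bernoulli}, 27, 1189--1211.
\end{list}

\end{document}
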